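# Broadcast Erasure Channels with Feedback and Memory: Two Receivers and Beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $K$-receiver broadcast packet erasure channel with ACK/NACK feedback is studied when the erasures and the transmitter's side information form an arbitrary stationary ergodic process. For $K=2$, the capacity region is found in closed form. This extends the theorems of Heindlmaier and Saeedi Bidokhti for visible and hidden Markov states, and needs no Markov or positivity assumption.

The formula has a natural $K$-receiver version, which for memoryless channels is the permutation outer bound of Wang and of Gatzianas, Georgiadis and Tassiulas. A new outer bound determines for which $K$ this version is always tight. It fails for three receivers with a visible Markov state, even when the erasures are independent given the state. It also fails for four receivers without memory. Finally, computing the capacity of memoryless channels with many receivers is shown to be at least as hard as computing the broadcast rate of index coding.

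## I. Introduction

Feedback enlarges the capacity region of a broadcast packet erasure channel (BPEC), because overheard packets can be used as side information. Georgiadis and Tassiulas [2] determined the region for two receivers and no memory.

Heindlmaier and Saeedi Bidokhti [1] added memory through a finite-state Markov chain. When the transmitter sees the previous state, they describe the region by a linear program. When the state is hidden, they give a multi-letter description, together with convergent finite approximations under a positivity assumption. Their codes use the poison and remedy operations of Wang and Han [6] and Kuo and Wang [5]. The extension to $K$ receivers is proposed as future work in [1].

For memoryless channels with $K$ receivers, Wang [3] and Gatzianas, Georgiadis and Tassiulas [4] obtained one outer bound for each ordering of the receivers. The intersection of these bounds is the *permutation bound*. They proved it tight for $K=3$, for symmetric channels, and for independent erasures under a fairness condition on the rates. It also met the inner bound in the numerical experiments of [3]. To our knowledge, its tightness for $K\ge4$ has remained open.

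Our contributions are as follows:

- We determine the two-receiver capacity region for every stationary ergodic process of erasures and side information.
- We derive an outer bound for all $K$ that treats the packets with a given reception pattern as a separate random variable.
- We show that the permutation bound is not tight for $K\ge3$ with memory, nor for $K\ge4$ without memory. Both thresholds are sharp.
- We reduce index coding to the memoryless BPEC. Papadopoulos and Georgiadis [7] related the two problems when the receivers start with side information. Here the receivers start with none.

Sections II and III give the notation and the model, and Section IV states the results. Section V proves the outer bound, and Section VI gives the two-receiver code. Section VII treats three and four receivers, and Section VIII contains the reduction. Two auxiliary proofs are in the appendices.

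## II. Notation

We write $[K]=\{1,\dots,K\}$, $R(A)=\sum_{k\in A}R_k$ and $W_A=(W_k)_{k\in A}$. Braces are often dropped, so that $p_{12}=p_{\{1,2\}}$. Packets are elements of a fixed field $\mathbb F_q$, and entropies are to the base $q$. For a set function $h$, put $h(A|B)=h(A\cup B)-h(B)$.

A set function is *almost entropic* if it is a limit of entropy functions of finitely valued random variables. These functions form a closed convex cone [14, Ch. 15]. They are monotone and submodular, and they vanish on $\emptyset$. A conditional entropy function is an average of entropy functions, so the cone is closed under conditioning.

## III. System Model

In slot $t$ the transmitter sends $X_t\in\mathbb F_q$. A random set $N_t\subseteq[K]$ of receivers obtains it, and the others see an erasure. Before the slot, the transmitter observes side information $S_t$ with values in a standard Borel space. The process $(S_t,N_t)_{t\in\mathbb Z}$ is stationary and ergodic. The messages $W_k$ are uniform on $\mathbb F_q^{\lfloor nR_k\rfloor}$ and independent of each other and of this process. The encoder is
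$$X_t=f_t(W_{[K]},S_1^t,N_1^{t-1}).$$

Receiver $k$ decodes $W_k$ from its packets and $\Omega=(S_1^n,N_1^n)$. As in [1], control information is therefore available at the receivers. The code of Section VI needs only $N_1^n$ and a two-bit action label per slot.

The capacity region $\mathcal C$ is the closure of the set of rates at which the probability that some receiver errs tends to zero. Shared randomness can be fixed by averaging, so we use it freely in constructions.

The visible case of [1] is obtained when $S_t$ is the previous Markov state, and the hidden case when $S_t$ is constant. Noisy, delayed or predictive state observations are covered as well. The channel is *memoryless* if $S_t$ is constant and the $N_t$ are i.i.d.

Let $\mathcal G=\sigma(S_t,\,t\le0;\ N_t,\,t<0)$. Let $\mathcal N$ be the family of nonempty subsets of $[K]$, called *patterns*. Define
$$P(N)=\Pr[N_0=N\mid\mathcal G],\qquad \mathcal N_A=\{N:N\cap A\ne\emptyset\},\qquad p_A=\sum_{N\in\mathcal N_A}P(N).$$
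Thus $p_A$ is the predicted probability that some member of $A$ receives the next packet.

**Definition 1.** A *profile* is a family $(g_A)_{A\subseteq[K]}$ of $\mathcal G$-measurable random variables with $g_\emptyset=1$, $g_{[K]}=0$, and $g_A\ge g_B$ whenever $A\subseteq B$. The *permutation region* $\mathcal P$ is the set of $R\ge0$ for which some profile satisfies
$$R_k\le \mathbb E\big[p_{A\cup k}(g_A-g_{A\cup k})\big]\qquad\text{for all }A\subseteq[K],\ k\notin A.\tag{1}$$

For a memoryless channel, each $g_A$ can be replaced by its mean. If all $p_k>0$, then $\mathcal P$ is the bound of [3], [4]:
$$\sum_{j=1}^K\frac{R_{\pi(j)}}{p_{\{\pi(1),\dots,\pi(j)\}}}\le1\qquad\text{for every permutation }\pi.\tag{2}$$
Indeed, dividing (1) by $p_{A\cup k}$ and summing along $\pi$ gives (2). Conversely, for $A\neq\emptyset$, let $g_A$ be the largest value of the last $K-|A|$ terms of (2) over the permutations that list $A$ first.

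## IV. Main Results

### A. Two Receivers

With $x=1-g_1$ and $y=1-g_2$, condition (1) reads
$$\begin{aligned}R_1&\le\mathbb E[p_1x], &\quad R_2&\le\mathbb E[p_{12}(1-x)],\\ R_2&\le\mathbb E[p_2y], & R_1&\le\mathbb E[p_{12}(1-y)].\end{aligned}\tag{3}$$

**Theorem 1.** For $K=2$ and every stationary ergodic process, $\mathcal C=\mathcal P$. Equivalently, $R\ge0$ lies in $\mathcal C$ if and only if, for all $\mu_1,\mu_2\ge0$,
$$\mu_1R_1+\mu_2R_2\le\min\Big\{\mathbb E\max(\mu_1p_1,\mu_2p_{12}),\ \mathbb E\max(\mu_1p_{12},\mu_2p_2)\Big\}.\tag{4}$$

For a visible Markov state, (3) is Theorem 1 of [1]. For a hidden state, (4) expresses the region exactly through the law of the one-step prediction $(p_1,p_2,p_{12})$.

Let $\mathcal P_L$ be the region (3) with $x,y$ restricted to functions of $N_{-L}^{-1}$. This is the finite linear program of [1, Theorem 2].

**Corollary 1.** Suppose that $S_t$ is constant and the erasures are driven by a stationary irreducible hidden Markov chain with $M$ states. Then $\mathcal P_L\subseteq\mathcal C$, and every $R\in\mathcal C$ satisfies
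$$\big((R_1-\varepsilon_L)^+,(R_2-\varepsilon_L)^+\big)\in\mathcal P_L,\qquad \varepsilon_L=\sqrt{\frac{\ln M}{2(L+1)}}.$$

This rate is slower than the exponential rate in [1], but it needs no positivity and depends only on $M$. The proof is in Appendix A.

### B. More Receivers

**Theorem 2.** For every $K$ and every $R\in\mathcal C$, there are a profile $g$ and an almost entropic function $h$ on the subsets of $\mathcal N$ such that, for all $A\subseteq[K]$ and $N\in\mathcal N$,
$$h(\mathcal N_A)=R(A)+\mathbb E[p_Ag_A],\tag{5}$$
$$h(N\mid\mathcal N_A)\le\mathbb E[P(N)g_A].\tag{6}$$
Every such $g$ satisfies (1). In particular, $\mathcal C\subseteq\mathcal P$.

**Theorem 3.** For every field size $q$, the following hold.

(a) For each $K\ge3$, there is a BPEC with a visible, irreducible, aperiodic four-state Markov chain for which $\mathcal C\subsetneq\mathcal P$. Its erasures are independent across receivers given the state.

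(b) For each $K\ge4$, there is a memoryless BPEC whose capacity region is strictly smaller than (2).

Hence $\mathcal C=\mathcal P$ holds for all channels exactly when $K\le2$. With the three-receiver theorem of [3], [4], it holds for all memoryless channels with large packets exactly when $K\le3$.

### C. Relation to Index Coding

An index coding instance has $m$ independent uniform messages and sets $I_i\subseteq[m]\setminus\{i\}$. Receiver $i$ wants message $i$ and knows all messages outside $I_i\cup\{i\}$. The *broadcast rate* $\beta\in[1,m]$ is the infimum of the numbers $b$ such that messages of length $u$ can be delivered by a noiseless broadcast of length at most $bu$, with error tending to zero as $u\to\infty$.

Given $1\le T\le m$ and $0<\delta\le1/(2m^2)$, define a memoryless BPEC with $3m$ receivers $a_i,b_i,c_i$ by the following table. With the remaining probability, everyone receives the packet.

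| Pattern | Receivers that see an erasure | Probability |
|---|---|---|
| $N_i^a$ | $a_i$, $c_i$, and every $b_j$ with $i\in I_j$ | $\delta^3$ |
| $N_i^b$ | $b_i$, $c_i$ | $\delta^2$ |
| $N_i^c$ | $c_i$ | $(T-1)\delta$ |

Let $\rho$ be the largest number for which the rates $R_{a_i}=\rho$, $R_{b_i}=\rho\delta$, $R_{c_i}=\rho\delta^2$ lie in $\mathcal C$. Define $\kappa$ by
$$1/\rho=m(1+\delta+\delta^2)+\kappa\delta^3 .$$

**Theorem 4.** We have $\kappa\ge T$. Moreover:

(a) If $\beta\le T$, then $\kappa\le T+6m^2\delta$.

(b) If $\kappa<T+1$, then $\beta\le\kappa/(1-(\kappa-T))$.

Consequently, an algorithm that approximates memoryless BPEC capacity regions to any prescribed accuracy would do the same for $\beta$.

No computable characterization of index coding capacity is known; see [13].

## V. Outer Bounds

### A. Proof of Theorem 2

Take a sequence of codes of rate $R$ with vanishing error. For a pattern $N$, let $X_N=(X_t:t\le n,\ N_t=N)$. For $\mathcal F\subseteq\mathcal N$, let $X_{\mathcal F}=(X_N)_{N\in\mathcal F}$. The function
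$$h_n(\mathcal F)=\tfrac1nH(X_{\mathcal F}\mid\Omega)$$
is almost entropic and at most $1$.

Put $g_{t,\emptyset}=1$. For $A\ne\emptyset$, put
$$g_{t,A}(\omega)=H\big(X_t\mid W_A,\ (X_\tau:\tau<t,\ N_\tau\in\mathcal N_A),\ \Omega=\omega\big).$$
This quantity lies in $[0,1]$, is nonincreasing in $A$, and vanishes for $A=[K]$. The messages are independent of $\Omega$ and the encoder is causal. Hence $g_{t,A}$ depends on $\omega$ only through $(S_1^t,N_1^{t-1})$.

Shifting slot $t$ to slot $0$ and averaging gives a profile
$$g^{(n)}_A=\frac1n\sum_{t=1}^n g_{t,A}\big(S_{1-t}^0,N_{1-t}^{-1}\big).$$
By stationarity, for every pattern $N$,
$$\frac1n\sum_{t=1}^n\mathbb E\big[\mathbb 1\{N_t=N\}\,g_{t,A}\big]=\mathbb E\big[P(N)g_A^{(n)}\big].\tag{7}$$

For each fixed $\omega$, the chain rule gives
$$H(X_{\mathcal N_A}\mid W_A,\Omega=\omega)=\sum_t\mathbb 1\{N_t\in\mathcal N_A\}\,g_{t,A}(\omega).$$
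Removing conditioning in the chain rule also gives
$$H(X_N\mid W_A,X_{\mathcal N_A},\Omega=\omega)\le\sum_t\mathbb 1\{N_t=N\}\,g_{t,A}(\omega).$$

Fano's inequality yields $H(W_A\mid X_{\mathcal N_A},\Omega)=o(n)$. Therefore
$$H(X_{\mathcal N_A}\mid\Omega)=nR(A)+H(X_{\mathcal N_A}\mid W_A,\Omega)+o(n),$$
$$H(X_N\mid X_{\mathcal N_A},\Omega)\le H(X_N\mid W_A,X_{\mathcal N_A},\Omega)+o(n).$$
Together with (7), these show that $(g^{(n)},h_n)$ satisfies (5) and (6) up to $o(1)$.

The profiles form a bounded closed convex subset of $L^2(\mathcal G)^{2^K}$, which is weakly compact. A subsequential limit therefore satisfies (5) and (6) exactly. The same compactness argument extends the conclusion to the closure $\mathcal C$.

Finally, for $k\notin A$, submodularity and (6) give
$$h(\mathcal N_{A\cup k})-h(\mathcal N_A)\le\sum_{N\in\mathcal N_{A\cup k}\setminus\mathcal N_A}h(N\mid\mathcal N_A)\le\mathbb E[(p_{A\cup k}-p_A)g_A].$$
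By (5), the left side equals $R_k+\mathbb E[p_{A\cup k}g_{A\cup k}-p_Ag_A]$. Rearranging gives (1). ∎

### B. An Alignment Inequality

The derivation of (1) uses only nested families $\mathcal N_A$. We obtain a further constraint from two families that are not nested. This use of submodularity is familiar from converses for index coding [8], [9].

For $K\ge3$, let $r_0,r_1,r_2$ be the conditional probabilities, given $\mathcal G$, that $N_0\cap\{1,2,3\}$ equals $\{3\}$, $\{2,3\}$, $\{1,3\}$, respectively.

**Lemma 1.** Every pair $(g,h)$ in Theorem 2 satisfies
$$h(\mathcal N_{12})+h(\mathcal N_3)\le h(\mathcal N_1)+h(\mathcal N_2)+\mathbb E[r_0+r_1g_1+r_2g_2].\tag{8}$$

*Proof.* Let $\mathcal D=\mathcal N_3\cap\mathcal N_{12}$. The families $\mathcal N_1\cup\mathcal D$ and $\mathcal N_2\cup\mathcal D$ have union $\mathcal N_{12}$, and both contain $\mathcal D$. Hence
$$h(\mathcal N_{12})+h(\mathcal D)\le h(\mathcal N_1\cup\mathcal D)+h(\mathcal N_2\cup\mathcal D).$$
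By (6) with $A=\{j\}$, we have $h(\mathcal N_j\cup\mathcal D)\le h(\mathcal N_j)+\mathbb E[r_jg_j]$ for $j=1,2$. By (6) with $A=\emptyset$, we have $h(\mathcal N_3)\le h(\mathcal D)+\mathbb E[r_0]$. Combining these proves (8). ∎

## VI. An Optimal Coding Scheme for Two Receivers

We prove Theorem 1. The converse is contained in Theorem 2. The code uses the packet operations of [1], [5], [6], arranged in blocks so that only the ergodic theorem is needed.

### A. Choice of Parameters

Let $R$ satisfy (3), and fix $\gamma>0$. By martingale convergence, $x$ and $y$ are $L^1$ limits of $[0,1]$-valued functions of $(S_{-L}^0,N_{-L}^{-1})$. For large $L$, the rates $R_k'=(R_k-\gamma)^+$ therefore satisfy (3) with such finite-window functions, which we again call $x,y$.

Replace $x$ by $x+\theta(1-x)$, with $\theta\in[0,1]$ chosen so that $\mathbb E[p_{12}(1-x)]=R_2'$. This does not decrease $\mathbb E[p_1x]$. Adjust $y$ in the same way. Then
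$$R_1'=\mathbb E[p_{12}(1-y)]\le\mathbb E[p_1x],\qquad R_2'=\mathbb E[p_{12}(1-x)]\le\mathbb E[p_2y].\tag{9}$$

After $L$ idle slots, the transmitter draws two bits $(\xi_t,\eta_t)$ in each slot. They are conditionally independent, with means $x$ and $y$ evaluated on the latest window. The product of an ergodic process and an independent i.i.d. process is ergodic. Hence all counts below, divided by the block length, converge almost surely.

### B. Packet Movement

Use $B+1$ blocks, each with $n$ regular slots followed by $\lceil\gamma n\rceil$ extra slots. Each block builds a list of packets. Let $a$ and $b$ be the next packets of $W_1$ and $W_2$, with zeros used once a message is exhausted. In a regular slot, proceed as follows.

| $(\xi_t,\eta_t)$ | Transmit | Append to the current list |
|---|---|---|
| $(1,0)$ | $a$ | $a$ if $N_t=\{2\}$ |
| $(0,1)$ | $b$ | $b$ if $N_t=\{1\}$ |
| $(0,0)$ | $a+b$ | $b$ if $1\in N_t$, and $a$ if $N_t=\{2\}$ |
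| $(1,1)$ | a uniformly random linear combination of the previous block's list | nothing |

In the first three rows, the message packets used are retired whenever $N_t\neq\emptyset$. The extra slots are used as in the last row.

Inspection of the table shows that a receiver who knows a block's list can recover all its own packets retired in that block. For receiver $k$, there are $nR_k'+o(n)$ such packets, by (9).

### C. Decoding

Receiver 1 already knows the list entries created in the second row. The number of other entries, divided by $n$, tends to
$$\mathbb E[(p_{12}-p_1)x(1-y)]+\mathbb E[p_{12}(1-x)(1-y)]=R_1'-\mathbb E[p_1x(1-y)]\le\mathbb E[p_1xy],$$
where the inequality follows from (9).

In the next block it receives $n(\mathbb E[p_1xy]+\gamma\mathbb E[p_1])+o(n)$ random combinations of the list. If $\mathbb E[p_1]=0$, then $R_1=0$ and there is nothing to decode. Otherwise the number of equations exceeds the number of unknowns by a positive multiple of $n$. A uniformly random $(u+v)\times u$ matrix has rank less than $u$ with probability at most $q^{-v}$. Thus receiver 1 recovers the list with probability tending to one. The same argument applies to receiver 2.

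The first $B$ blocks therefore achieve rates arbitrarily close to $BR'/((B+1)(1+\gamma))$. Letting $B\to\infty$ and $\gamma\to0$ gives $R\in\mathcal C$.

It remains to prove (4). The set of points $(\mathbb E[p_1x],\mathbb E[p_{12}(1-x)])$ is convex and compact. Its support function in a direction $\mu\ge0$ is $\mathbb E\max(\mu_1p_1,\mu_2p_{12})$. By separation, the first line of (3) is feasible exactly when the first bound in (4) holds for all $\mu\ge0$. The second line is symmetric. ∎

## VII. Three and Four Receivers

We prove Theorem 3. It suffices to treat $K=3$ in (a) and $K=4$ in (b). For larger $K$, add receivers of rate zero that receive every packet. Extend the profile by ignoring them.

### A. Three Receivers with Memory

Let $J_t$ be i.i.d., with $\Pr[J_t=\mathrm I]=65/77$ and $\Pr[J_t=\mathrm{II}]=12/77$. Given $J_t$, the three receivers succeed independently, with probabilities
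$$\left(\tfrac15,\tfrac15,\tfrac38\right)\text{ in mode I},\qquad\left(\tfrac34,\tfrac34,1\right)\text{ in mode II}.$$
Take $(J_t,J_{t+1})$ as the Markov state. This chain is irreducible and aperiodic, and the previous state reveals $J_t$. So the channel belongs to the visible model of [1].

We show that $R=(9,9,24)/77$ lies in $\mathcal P\setminus\mathcal C$. The relevant probabilities are as follows.

| $A$ | $1$ or $2$ | $3$ | $12$ | $13$ or $23$ | $123$ |
|---|---|---|---|---|---|
| $p_A^{\mathrm I}$ | $1/5$ | $3/8$ | $9/25$ | $1/2$ | $3/5$ |
| $\lambda_A=p_A^{\mathrm{II}}/p_A^{\mathrm I}$ | $15/4$ | $8/3$ | $125/48$ | $2$ | $5/3$ |

For a profile $g$, put
$$G_A=77\,\mathbb E[g_A\mathbb 1\{J_0=\mathrm I\}],\qquad G'_A=77\,\mathbb E[g_A\mathbb 1\{J_0=\mathrm{II}\}].$$
Then $G_\emptyset=65$ and $G'_\emptyset=12$, and (1) becomes
$$77R_k/p^{\mathrm I}_{A\cup k}\le G_A-G_{A\cup k}+\lambda_{A\cup k}(G'_A-G'_{A\cup k}).\tag{10}$$

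*The point lies in $\mathcal P$.* Choose $g$ as a function of $J_0$, with $G'_A=0$ for all $A\ne\emptyset$ and
$$G_1=G_2=65,\qquad G_3=33,\qquad G_{12}=40,\qquad G_{13}=G_{23}=15.\tag{11}$$
Up to interchanging receivers 1 and 2, there are seven instances of (10), and all hold.

| $(A,k)$ | $(\emptyset,1)$ | $(\emptyset,3)$ | $(1,2)$ | $(1,3)$ | $(3,1)$ | $(12,3)$ | $(13,2)$ |
|---|---|---|---|---|---|---|---|
| Left side | 45 | 64 | 25 | 48 | 18 | 40 | 15 |
| Right side | 45 | 64 | 25 | 50 | 18 | 40 | 15 |

*The point is not in $\mathcal C$.* Suppose that $(g,h)$ is given by Theorem 2. Summing (10) along the order $1,2,3$ gives
$$110\le110-(\lambda_1-\lambda_{12})G'_1-(\lambda_{12}-\lambda_{123})G'_{12}.$$
Both differences of $\lambda$'s are positive. Hence $G_1'=G_{12}'=0$, and the three summed inequalities are equalities. This forces $G_1=65$ and $G_{12}=40$. By symmetry, $G_2'=0$ and $G_2=65$.

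The order $3,1,2$ gives
$$97\le97-(\lambda_3-\lambda_{13})G'_3-(\lambda_{13}-\lambda_{123})G'_{13},$$
which likewise forces $G_3'=0$ and $G_3=33$. By (5),
$$77h(\mathcal N_1)=77h(\mathcal N_2)=22,\qquad77h(\mathcal N_{12})=32.4,\qquad77h(\mathcal N_3)=36.375.$$

In mode I we have $r_1=r_2=3/50$ and $r_0=6/25$. In mode II we have $r_0=1/16$. Multiplied by $77$, inequality (8) therefore asserts
$$68.775\le44+\tfrac6{25}\cdot65+\tfrac1{16}\cdot12+2\cdot\tfrac3{50}\cdot65=68.15.$$
This is false, and (a) follows. ∎

### B. Four Receivers without Memory

Let $N_t$ be i.i.d. with the following law.

| $N_t$ | $\{2,3,4\}$ | $\{1,3,4\}$ | $\{2,4\}$ | $\{1,4\}$ | $\{3\}$ |
|---|---|---|---|---|---|
| Probability | $2/7$ | $2/7$ | $1/7$ | $1/7$ | $1/7$ |

Then $p_1=p_2=3/7$ and $p_3=5/7$. We have $p_A=1$ when $A\supseteq\{3,4\}$ or $A\supseteq\{1,2,3\}$. Every other nonempty $A$ has $p_A=6/7$.

*A new facet-type bound.* Let $R\in\mathcal C$, and take $(g,h)$ from Theorem 2 with $g$ replaced by its mean. The only pattern in $\mathcal N_{124}\setminus\mathcal N_{12}$ is $\{4\}$, which has probability zero. So (6) gives $h(\mathcal N_{12})=h(\mathcal N_{124})$.

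Here $r_0=1/7$ and $r_1=r_2=2/7$. Substituting (5) into (8) yields
$$7R_3+7R_4+6g_{124}+5g_3\le5g_1+5g_2+1.$$
From (1),
$$g_1\le1-\tfrac73R_1,\qquad g_2\le1-\tfrac73R_2,\qquad g_{124}\ge R_3,\qquad g_3\ge\tfrac76R_1+R_2+R_4,$$
where the last inequality uses the order $3,1,2,4$. Hence every $R\in\mathcal C$ satisfies
$$105R_1+100R_2+78R_3+72R_4\le66.\tag{12}$$

*A point of $\mathcal P$ that violates it.* For the vector $(1,1,5,4)$, the left side of (2) is at most $79/6$. There are four cases.

- If receiver 4 is first, all denominators are at least $6/7$, so the sum is at most $77/6$.
- If receiver 3 is first, the sum is at most $7+\frac76+1+4=\frac{79}6$.
- If receiver 1 or 2 is first and receiver 3 is second, the sum is $\frac73+\frac{35}6+1+4=\frac{79}6$.
- If receiver 1 or 2 is first and receiver 3 is not second, the denominator of receiver 3 is $1$. The sum is at most $\frac73+5+\frac76(1+4)=\frac{79}6$.

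Thus $R=\frac6{79}(1,1,5,4)$ satisfies (2). At this point the left side of (12) is $5298/79>67$. This proves (b). ∎

## VIII. Reduction from Index Coding

We prove Theorem 4. Receiver $b_i$ sees the interference of the $i$th index coding receiver. Receiver $c_i$ forces the retransmissions for $a_i$ and $b_i$ to align. Auxiliary receivers play a similar role in [8], [10].

### A. Converse

The following lemma adapts the covering argument of [11], [12]. It is proved in Appendix B.

**Lemma 2.** Let $h'$ be almost entropic on $[m]$, and let $d>0$. Suppose that, for every $i$,
$$h'(i)\le c,\qquad h'\big(i\mid[m]\setminus(I_i\cup\{i\})\big)\le c-d.$$
Then $\beta\le(mc-h'([m]))/d$.

Apply Theorem 2 to the rates that define $\rho$, with $g$ replaced by its mean. For $\mathcal F\subseteq\mathcal N$, put
$$\varphi(\mathcal F)=\frac{\sum_{N\in\mathcal F}P(N)-h(\mathcal F\mid\mathcal N\setminus\mathcal F)}{\rho\delta^3}.$$
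For $N\notin\mathcal F$, we have
$$\rho\delta^3\,\varphi(N\mid\mathcal F)=P(N)-h\big(N\mid\mathcal N\setminus(\mathcal F\cup\{N\})\big).\tag{13}$$
This is nonnegative because $h(N)\le P(N)$, and it is nonincreasing in $\mathcal F$. So $\varphi$ is monotone and submodular. Since $h(\mathcal N)=R([K])$ by (5), we also have $\varphi(\mathcal N)=\kappa$.

Suppose receiver $k$ is erased in $N$ and in every pattern of $\mathcal F$. Then the conditioning family in (13) contains $\mathcal N_k$. By (6) and (1),
$$\rho\delta^3\,\varphi(N\mid\mathcal F)\ge P(N)(1-g_k)\ge P(N)R_k.$$
Let $\mathcal I_i=\{N_j^a:j\in I_i\}$. Taking $k=a_i,b_i,c_i$ in turn gives
$$\varphi(N_i^a)\ge1,\qquad\varphi(N_i^b\mid\mathcal I_i)\ge1,\qquad\varphi(N_i^c\mid N_i^a,N_i^b)\ge T-1.$$

Put $\Delta=\kappa-T$. The third inequality gives $\varphi(N_i^a,N_i^b)\le1+\Delta$. With the first, this shows
$$0\le\varphi(N_i^b\mid N_i^a)\le\Delta,$$
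and in particular $\kappa\ge T$. The second inequality now gives
$$\varphi(N_i^a\mid\mathcal I_i)\ge\varphi(N_i^b\mid\mathcal I_i)-\varphi(N_i^b\mid N_i^a)\ge1-\Delta.\tag{14}$$

Let $\mathcal A=\{N_1^a,\dots,N_m^a\}$ and $c=1/\rho$. Define the almost entropic function
$$h'(J)=h\big(\{N_j^a:j\in J\}\mid\mathcal N\setminus\mathcal A\big)/(\rho\delta^3),\qquad J\subseteq[m].$$
Then $h'(i)\le c$ and $mc-h'([m])=\varphi(\mathcal A)\le\kappa$. If $\Delta<1$, then (13) and (14) give the remaining hypothesis of Lemma 2 with $d=1-\Delta$. This proves (b).

### B. Achievability

Assume $\beta\le T$, and fix a small $\gamma>0$. Give $a_i,b_i,c_i$ messages of $n,n\delta,n\delta^2$ packets, respectively, up to rounding. First send every packet once, uncoded.

Put $u=\lfloor(1-\gamma)n\delta^3\rfloor$. With probability tending to one, the following blocks can be selected using only the feedback:

- $V_i^a$, consisting of $u$ packets for $a_i$ that met pattern $N_i^a$;
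- $V_i^b$, consisting of $u$ packets for $b_i$ that met pattern $N_i^b$;
- $V_i^c$, consisting of $\lfloor(T-1)u\rfloor$ packets for $c_i$ that met pattern $N_i^c$.

Call every other packet missed by its intended receiver *residual*. Each $b_i$ loses at most $(m-1)n\delta^4+o(n)$ packets to the patterns $N_j^a$. Each $c_i$ loses $n(\delta^4+\delta^5)+o(n)$ packets to $N_i^a$ and $N_i^b$. So there are at most $2m^2n\delta^4+O(\gamma n)+o(n)$ residual packets.

Let $f$ be an index code with message length $u$ and codeword length $\lceil(T+\gamma)u\rceil$. Let $\Lambda_1,\dots,\Lambda_m$ be independent uniformly random functions into its codeword space. The transmitter forms
$$Z=f(V_1^a+V_1^b,\dots,V_m^a+V_m^b)+\sum_i\Lambda_i(V_i^c).$$
It multicasts $Z$ and the residual packets with a random linear erasure code. Every receiver has erasure probability at most $m\delta$, so any multicast rate below $1-m\delta$ is reliable. The receivers decode as follows.

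- Receiver $a_i$ has every block except $V_i^a$. It subtracts the $\Lambda$ terms, runs the $i$th index decoder, and subtracts $V_i^b$.
- Receiver $b_i$ lacks only $V_i^b$ and the blocks $V_j^a$ with $j\in I_i$. It too can subtract the $\Lambda$ terms and run the $i$th index decoder. It then subtracts $V_i^a$.
- Receiver $c_i$ lacks only $V_i^a,V_i^b,V_i^c$. From its viewpoint, the value of $f$ has at most $q^u$ possibilities. The probability that some wrong value of $V_i^c$ is consistent with $Z$ is at most $q^{u+(T-1)u-(T+\gamma)u}$, which tends to zero.

Counting slots and letting $\gamma\to0$ gives
$$\kappa\le\frac{T+2m^2\delta}{1-m\delta}\le T+6m^2\delta,$$
because $T\le m$ and $m\delta\le1/2$. This proves (a).

### C. Computing the Broadcast Rate

Let $\varepsilon\le1/6$ be the reciprocal of an integer, and set $\delta=\varepsilon/(6m^2)$. Approximate $\kappa$ to within $\varepsilon$ for each $T\in\{1,1+\varepsilon,\dots,m\}$. Let $T^*$ be the least $T$ for which the estimate is at most $T+2\varepsilon$.

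By (a), $T^*$ exists and $T^*\le\beta+\varepsilon$. By (b), $\beta\le(T^*+3\varepsilon)/(1-3\varepsilon)$. Hence $|T^*-\beta|=O(m\varepsilon)$, which completes the proof of Theorem 4. ∎

## IX. Conclusion

With two receivers, the capacity region depends on a stationary ergodic channel only through the law of its one-step prediction, and it equals the permutation region. With memory, this equality can fail as soon as there are three receivers. Without memory, it can fail with four. For an unrestricted number of receivers, even the memoryless problem contains index coding.

We have not determined the exact three-receiver region with memory, and we do not claim that Theorem 2 is always tight. Our memoryless example has correlated erasures. Whether (2) is tight for all memoryless channels with independent erasures remains open.

## Appendix A: Proof of Corollary 1

The inclusion $\mathcal P_L\subseteq\mathcal C$ follows from Theorem 1. Let $\mathcal G_L=\sigma(N_{-L}^{-1})$, and measure entropies in nats in this appendix. Put
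$$D_L=H(N_0\mid\mathcal G_L)-H(N_0\mid\mathcal G).$$
The sequence $D_L$ is nonincreasing. By stationarity and the chain rule,
$$(L+1)D_L\le\sum_{j=0}^LD_j=I(N_0^L;N_{-\infty}^{-1})\le\ln M.$$
The last step holds because the past and future outputs are independent given the hidden state at time $0$.

Let $p_A^L=\mathbb E[p_A\mid\mathcal G_L]$. The inequalities of Pinsker and Jensen give
$$\mathbb E|p_A-p_A^L|\le\sqrt{D_L/2}\le\varepsilon_L.$$
For any $\mathcal G$-measurable $z\in[0,1]$, it follows that
$$\mathbb E\big[p_A\,\mathbb E[z\mid\mathcal G_L]\big]=\mathbb E[p_A^Lz]\ge\mathbb E[p_Az]-\varepsilon_L.$$
Apply this to $z=x,\,1-x,\,y,\,1-y$ in (3). ∎

## Appendix B: Proof of Lemma 2

Fix $0<\varepsilon<d$. Choose finitely valued random variables $V_1,\dots,V_m$ whose entropy function is within $\varepsilon$ of $h'$. Let $\mathcal T$ be a type class of length $n$ whose joint type tends to their law. Standard counting of types gives three facts:

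1. $|\mathcal T|\ge q^{n(h'([m])-\varepsilon)-o(n)}$.
2. For large $n$, the $i$th components of the elements of $\mathcal T$ can be labelled injectively by vectors in $\mathbb F_q^{n'}$, where $n'=\lceil n(c+2\varepsilon)\rceil$.
3. Once the components outside $I_i\cup\{i\}$ are fixed, at most $q^{n(c-d+2\varepsilon)+o(n)}$ values remain for the $i$th component.

Regard $\mathcal T$ as a subset of $\mathbb F_q^{mn'}$. Choose $\lceil(mn'\ln q+1)q^{mn'}/|\mathcal T|\rceil$ independent uniformly random translates of it. By a union bound, they cover the whole space with positive probability. Fix such a cover.

Take messages $w_i$ of length $\lfloor n(d-\varepsilon)\rfloor$. Map them into $\mathbb F_q^{n'}$ by independent uniformly random functions $\iota_i$. Broadcast the index of the first translate that contains $(\iota_1(w_1),\dots,\iota_m(w_m))$. This takes at most
$$n\big(mc-h'([m])+(2m+1)\varepsilon\big)+o(n)$$
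symbols.

From this index and its side information, receiver $i$ forms a list that contains $\iota_i(w_i)$ and has the size given in the third fact. For $w\ne w_i$, the value $\iota_i(w)$ is independent of this list. It therefore lies in the list with probability at most $q^{-nd+o(n)}$. A union bound over $w$ shows that the error probability tends to zero. Fixing the functions $\iota_i$ and letting $\varepsilon\to0$ proves the lemma. ∎
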